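\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\MAD}{\textsf{MAD}}
\newcommand{\AD}{\textsf{AD}}
\newcommand{\ZFC}{\textsf{ZFC}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\suc}{suc}
\DeclareMathOperator{\stem}{stem}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\begin{document}

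\title{Every tall ideal contains a superperfectly $+$-Ramsey \MAD{} family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove in \ZFC{} that every tall ideal contains a \MAD{} family $\A$ such that each Borel map from $\omega^{\omega}$ to $\wp(\omega)$, restricted to a suitable Miller tree, either is bounded by one element of $\I(\A)$ or takes only $\I(\A)$-positive values. This property is strictly stronger than being $+$-Ramsey. The result strengthens Guzm\'{a}n's theorem that a $+$-Ramsey \MAD{} family exists, and it removes the hypothesis $\mathfrak{s}\leq\mathfrak{a}$ from his version for tall ideals.
\end{abstract}

\section*{Introduction}

Two infinite subsets of $\omega$ are \emph{almost disjoint} when they share only finitely many points. An \AD{} \emph{family} is a set of pairwise almost disjoint infinite subsets of $\omega$, and a \MAD{} \emph{family} is an infinite \AD{} family that cannot be enlarged. Most constructions of \MAD{} families with prescribed combinatorial behaviour depend on an assumption about cardinal invariants. The results nearest to this note are the following:

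\begin{enumerate}
\item (Shelah \cite{Shelah}; Mildenberger, Raghavan and Stepr\={a}ns \cite{MRS}) Completely separable \MAD{} families exist if $\mathfrak{s}\leq\mathfrak{a}$ or $\cont<\aleph_{\omega}$.

\item (Raghavan and Stepr\={a}ns \cite{RS}) Weakly tight \MAD{} families exist if $\mathfrak{s}\leq\mathfrak{b}$.

\item (Pelayo-G\'{o}mez \cite{Pelayo}) Cohen-indestructible \MAD{} families of size $\omega_{1}$ exist if $\mathfrak{d}=\omega_{1}$.

\item (Guzm\'{a}n \cite{Guzman}) $+$-Ramsey \MAD{} families exist in \ZFC.
\end{enumerate}

Our aim is to improve the last one. All ideals on $\omega$ will contain the finite sets. The subsets of $\omega$ outside an ideal $\I$ are called \emph{positive} and form the family $\I^{+}$. An ideal is \emph{tall} if every infinite set has an infinite subset in it. For an \AD{} family $\A$, the ideal $\I(\A)$ is generated by $\A$ and the finite sets, and $\A^{\perp}$ consists of the infinite sets almost disjoint from all members of $\A$.

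\begin{definition}[Hru\v{s}\'{a}k \cite{Hrusak}]
Let $\A$ be an \AD{} family.
\begin{enumerate}
\item A nonempty tree $T\subseteq\omega^{<\omega}$ is \emph{$\I(\A)^{+}$-branching} if each of the sets $\suc_{T}(s)=\{n\mid s^{\frown}n\in T\}$, for $s\in T$, belongs to $\I(\A)^{+}$.

\item $\A$ is \emph{$+$-Ramsey} if each such tree has a branch $f$ whose image $\im(f)$ belongs to $\I(\A)^{+}$.
\end{enumerate}
\end{definition}

Guzm\'{a}n's proof has two cases. When $\mathfrak{s}\leq\mathfrak{a}$, he adapts Shelah's recursion, and the family can be placed inside any tall ideal \cite[Corollary 25]{Guzman}. When $\mathfrak{a}<\mathfrak{s}$, he uses that every \MAD{} family of size less than $\mathfrak{d}$ is $+$-Ramsey. The second argument gives no control over the family. For example, the tall ideal generated by the branches and antichains of $2^{<\omega}$ contains no \MAD{} family of size less than $\cont$. We give one construction that works in both cases and yields a stronger property. Below, $[p]$ is the set of branches of $p$, and $q\leq p$ means that $q$ is a Miller (superperfect) subtree of $p$.

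\begin{definition}\label{def:main}
An \AD{} family $\A$ is \emph{superperfectly $+$-Ramsey} if for every Miller tree $p$ and every Borel map $\varphi:[p]\longrightarrow\wp(\omega)$ there is $q\leq p$ such that one of the following holds:
\begin{enumerate}
\item $\bigcup\{\varphi(f)\mid f\in[q]\}\in\I(\A)$.

\item $\varphi(f)\in\I(\A)^{+}$ for every $f\in[q]$.
\end{enumerate}
\end{definition}

For such a family, every $\I(\A)^{+}$-branching tree contains a Miller tree \emph{all} of whose branches have positive image. Moreover, all Borel preimages of $\I(\A)$ in $\omega^{\omega}$ are Miller measurable. (For other connections between \MAD{} families and regularity properties, see \cite{HS}, \cite{ST1} and \cite{ST2}.)

Our main result, Theorem \ref{thm:main}, is that \emph{in \ZFC{} every tall ideal contains a superperfectly $+$-Ramsey \MAD{} family of size $\cont$}. In fact it contains $2^{\cont}$ of them with pairwise non-isomorphic ideals, and the construction can start from any non-maximal \AD{} family of size less than $\mathfrak{d}$. To our knowledge, the statement about tall ideals is new even for $+$-Ramsey families. We also show that for \MAD{} families
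\[
\text{Miller-indestructible}\ \Longrightarrow\ \text{superperfectly $+$-Ramsey}\ \Longrightarrow\ \text{$+$-Ramsey},
\]
and we give \ZFC{} counterexamples to both converses. We do not settle whether Miller-indestructible \MAD{} families exist in \ZFC; the question is listed as open in \cite{BGHR} even for Sacks forcing.

The method of locating the members of an \AD{} family in a tree determined by a splitting family is Shelah's \cite{Shelah} (see also \cite{RS} and \cite{MRS}). From \cite{Guzman} we take the ideas of assigning nodes of that tree to Miller trees and of using $\mathfrak{d}$ to avoid the obstacles below a node. There are two new ingredients. First, we assign nodes to continuous maps, in a way that makes sense even when the family built so far is already maximal below some positive set. Second, we keep a set positive by protecting an ultrafilter on it, instead of putting new members inside it. The ultrafilters are arranged so that $\cont$ of them can be protected at once, with each later step endangering at most one. This last feature resembles the classical construction of a Marczewski null set of size $\cont$ (see \cite{Miller}). For cardinal invariants we refer to \cite{Blass}.

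\section*{Preliminaries}

A \emph{Miller tree} is a nonempty tree $p\subseteq\omega^{<\omega}$ in which each element has either one or infinitely many immediate successors, and each element has an extension of the second kind. The elements of the second kind form the set $Split(p)$, and the shortest is $\stem(p)$. A set $K\subseteq\omega^{\omega}$ is \emph{bounded} if some function eventually dominates all its members, or equivalently, if countably many compact sets cover it.

\begin{lemma}\label{lem:miller}
Let $p$ be a Miller tree.
\begin{enumerate}
\item A Borel subset of $[p]$ is unbounded if and only if it contains $[q]$ for some $q\leq p$.

\item Every comeager subset of $[p]$ contains $[q]$ for some $q\leq p$. Hence every Borel map from $[p]$ to $\wp(\omega)$ is continuous on some such $[q]$.

\item Given fewer than $\mathfrak{d}$ bounded sets, there is $q\leq p$ such that $[q]$ misses all of them.

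\item Given a set of size less than $\cont$, there is $q\leq p$ such that $[q]$ misses it.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is a theorem of Kechris \cite{Kechris}. The closed set $[p]$ is homeomorphic to $\omega^{\omega}$, and a homeomorphism preserves boundedness in both directions. So for the other items we may work in $\omega^{\omega}$ and look for an unbounded Borel set of the required kind.

For item 2, bounded sets are meager, so dense $G_{\delta}$ sets are unbounded. Also, a Borel map is continuous on a dense $G_{\delta}$ set. For item 3, choose a bound for each of the given sets and a function $h$ dominated by none of these bounds. Then $\{z\mid\forall n\,(z(n)\geq h(n))\}$ works. For item 4, the space $\omega^{\omega}\cong\omega^{\omega}\times\omega^{\omega}$ is a union of $\cont$ disjoint closed copies of itself, and one of them misses the given set.
\end{proof}

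A \emph{Miller scheme} is a system $\langle q_{u}\mid u\in\omega^{<\omega}\rangle$ of Miller trees such that $q_{u^{\frown}n}\leq q_{u}$ and the stems of the trees $q_{u^{\frown}n}$, for $n\in\omega$, extend distinct immediate successors of $\stem(q_{u})$. Its \emph{fusion} is the tree $r$ of all initial segments of these stems. Then $r\leq q_{\emptyset}$ and $Split(r)=\{\stem(q_{u})\mid u\in\omega^{<\omega}\}$. The map $z\mapsto f_{z}=\bigcup_{n}\stem(q_{z\res n})$ is a bijection from $\omega^{\omega}$ onto $[r]$, and $f_{z}\in[q_{z\res n}]$ for all $n$.

For $S\subseteq\omega$ write $S^{0}=S$ and $S^{1}=\omega\setminus S$. The set $S$ \emph{splits} $X$ if $X\cap S^{0}$ and $X\cap S^{1}$ are infinite. A family is \emph{$\omega$-splitting} if any countably many infinite sets are simultaneously split by one of its members. Throughout the paper,
\[
\kappa=\max\{\mathfrak{b},\mathfrak{s}\}.
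\]
Thus $\kappa\leq\mathfrak{d}$ and $\cf(\kappa)>\omega$. Kamburelis and W\c{e}glorz \cite{KW} proved that there is a family of $\kappa$ sets such that, for each interval partition of $\omega$, some member contains infinitely many of the intervals and is disjoint from infinitely many. This family is $\omega$-splitting: given infinite sets $X_{n}$, use a partition whose $k$-th interval meets $X_{0},\dots,X_{k}$. Fix an $\omega$-splitting sequence $\langle S_{\alpha}\mid\alpha<\kappa\rangle$.

From now on a \emph{node} is an element of $2^{<\kappa}$, and all ultrafilters are nonprincipal ultrafilters on $\omega$. An infinite set $X$ \emph{follows} a node $\sigma$ if $X\subseteq^{\ast}S_{\xi}^{\sigma(\xi)}$ for all $\xi\in\dom(\sigma)$. An ultrafilter \emph{follows} $\sigma$ if it contains all these sets $S_{\xi}^{\sigma(\xi)}$. Sets that follow incomparable nodes are almost disjoint, and any two nodes followed by one ultrafilter are comparable. A node $\sigma$ is \emph{fresh} for a set $N$ of nodes if there is no $\tau\in N$ with $\sigma\subseteq\tau$. The next lemma is the basic step of Shelah's method.

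\begin{lemma}\label{lem:nodes}
Let $Y\subseteq\omega$ be infinite. There are pairwise incomparable nodes $\sigma_{z}$ and infinite sets $Y_{z}\subseteq Y$, for $z\in2^{\omega}$, such that $Y_{z}$ follows $\sigma_{z}$. In addition, there is a countable set $N$ of nodes such that every node fresh for $N$ is comparable with at most one $\sigma_{z}$.
\end{lemma}

\begin{proof}
Put $X_{\emptyset}=Y$. Given $X_{s}$ for $s\in2^{<\omega}$, let $\alpha$ be least such that $S_{\alpha}$ splits $X_{s}$. Let $\tau_{s}\in2^{\alpha}$ be the node that $X_{s}$ follows, and put $X_{s^{\frown}i}=X_{s}\cap S_{\alpha}^{i}$. Then $\tau_{s^{\frown}i}$ extends $\tau_{s}{}^{\frown}i$. Since $\cf(\kappa)>\omega$, each $\sigma_{z}=\bigcup_{n}\tau_{z\res n}$ is a node. Take an infinite pseudointersection $Y_{z}\subseteq Y$ of the sets $X_{z\res n}$, and let $N=\{\tau_{s}\mid s\in2^{<\omega}\}$. A node comparable with two different $\sigma_{z}$ lies below their longest common initial segment, which is in $N$.
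\end{proof}

We will work with the following objects.

\begin{definition}
Let $\A$ be an \AD{} family.
\begin{enumerate}
\item A \emph{Miller function} is a continuous map $\varphi:[p]\longrightarrow\wp(\omega)$, where $p$ is a Miller tree.

\item For Miller functions, $\psi\leq\varphi$ means that $\dom(\psi)\subseteq\dom(\varphi)$ and $\psi(f)\subseteq\varphi(f)$ for all $f\in\dom(\psi)$.

\item A Miller function $\varphi$ is \emph{$\A$-large} if the closed set $\{f\mid\varphi(f)\subseteq D\}$ is bounded for every $D\in\I(\A)$.
\end{enumerate}
\end{definition}

Largeness is preserved by restriction to Miller subtrees. By Lemma \ref{lem:miller}(1), a Miller function fails to be $\A$-large exactly when the first alternative of Definition \ref{def:main} holds for some $q$. In view of Lemma \ref{lem:miller}(2), to prove that $\A$ is superperfectly $+$-Ramsey it is enough to obtain the second alternative for $\A$-large Miller functions.

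The link with branching trees comes from a variant of \cite[Lemma 11]{Guzman}.

\begin{lemma}\label{lem:tree}
Let $\A$ be an \AD{} family. Every $\I(\A)^{+}$-branching tree $T$ contains a Miller tree on whose branches $f\mapsto\im(f)$ is an $\A$-large Miller function.
\end{lemma}

\begin{proof}
Go through $T$ in order type $\omega$, choosing infinite sets $B_{s}\subseteq\suc_{T}(s)$. If $\suc_{T}(s)$ has a subset in $\A^{\perp}$, let $B_{s}$ be one. Otherwise the positive set $\suc_{T}(s)$ has infinite intersection with infinitely many members of $\A$, and we let $B_{s}$ be its intersection with one of these not used before. Each $D\in\I(\A)$ then has infinite intersection with only finitely many $B_{s}$.

Let $p\subseteq T$ be the tree with $\suc_{p}(s)=B_{s}$ for all $s\in p$. If $q\leq p$, then $\bigcup_{f\in[q]}\im(f)$ contains an infinite subset of $B_{s}$ for every $s\in Split(q)$, so it is positive. It remains to shrink $p$ so that the Borel map $\im$ becomes continuous.
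\end{proof}

\begin{proposition}\label{prop:ramsey}
If $\A$ is superperfectly $+$-Ramsey, then every $\I(\A)^{+}$-branching tree contains a Miller tree $q$ such that $\im(f)\in\I(\A)^{+}$ for all $f\in[q]$. In particular, $\A$ is $+$-Ramsey.
\end{proposition}

\begin{proof}
Apply Definition \ref{def:main} to the function of Lemma \ref{lem:tree}. Largeness excludes the first alternative.
\end{proof}

After shrinking its domain, a large function has one of two simple forms.

\begin{lemma}\label{lem:forms}
Let $\A$ be an \AD{} family and let $\varphi$ be an $\A$-large Miller function on $[p]$. For $A\in\A$ put $H_{A}=\{f\in[p]\mid\varphi(f)\cap A\text{ is infinite}\}$. There is $r\leq p$ for which one of the following holds:
\begin{enumerate}
\item[(a)] There is a finite $F\subseteq\A$ such that $\varphi(f)\setminus\bigcup F$ is infinite for all $f\in[r]$, and $H_{A}\cap[r]$ is bounded for all $A\in\A\setminus F$.

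\item[(b)] There are $A_{s}\in\A$, for $s\in Split(r)$, such that $A_{s}\neq A_{t}$ whenever $s\subsetneq t$, and $\varphi(f)\cap A_{s}$ is infinite whenever $s\subseteq f\in[r]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that for some $r\leq p$ and finite $F\subseteq\A$, the set $H_{A}\cap[r]$ is bounded for all $A\notin F$. By largeness, $\{f\mid\varphi(f)\subseteq^{\ast}\bigcup F\}$ is a countable union of bounded sets. Shrinking $r$ to avoid it gives (a).

Suppose there are no such $r$ and $F$. Each $H_{A}$ is a $G_{\delta}$ set, so for every $r\leq p$ and finite $F$, Lemma \ref{lem:miller}(1) gives $A\notin F$ and $q\leq r$ with $[q]\subseteq H_{A}$. We can therefore build a Miller scheme $\langle q_{u}\rangle$ below $p$ and sets $A^{u}\in\A$ such that $[q_{u}]\subseteq H_{A^{u}}$ and $A^{u}\neq A^{v}$ for $v\subsetneq u$. Its fusion satisfies (b), with $A_{\stem(q_{u})}=A^{u}$.
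\end{proof}

This already strengthens Proposition 12 and Corollary 13 of \cite{Guzman}. A \MAD{} family is \emph{Miller-indestructible} if it stays maximal in every extension by Miller forcing.

\begin{proposition}\label{prop:indestructible}
All \AD{} families of size less than $\mathfrak{d}$ and all Miller-indestructible \MAD{} families are superperfectly $+$-Ramsey.
\end{proposition}

\begin{proof}
Let $\varphi$ be $\A$-large. If $|\A|<\mathfrak{d}$, then $\varphi^{-1}[\I(\A)]$ is a union of fewer than $\mathfrak{d}$ bounded sets, and Lemma \ref{lem:miller}(3) applies.

Now let $\A$ be Miller-indestructible and take $r$ from Lemma \ref{lem:forms}. Suppose (a) holds, and let $\dot{m}$ name the Miller real. By $\mathbf{\Pi}_{1}^{1}$ absoluteness, in the extension $\varphi(f)\setminus\bigcup F$ is still infinite for all $f\in[r]$, and each $H_{A}\cap[r]$ with $A\notin F$ keeps its ground model bound. As $\dot{m}$ is unbounded over the ground model, $r$ forces $\varphi(\dot{m})\setminus\bigcup F\in\A^{\perp}$, a contradiction. So (b) holds, and $\varphi(f)$ is positive for all $f\in[r]$.
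\end{proof}

\section*{The construction of a superperfectly $+$-Ramsey MAD family}

We begin by attaching a node to every large function. In the next definition and the three lemmas after it, $\A$ is an arbitrary \AD{} family, and a \emph{large function} is an $\A$-large Miller function.

\begin{definition}
Let $\varphi$ be a large function. A set $S\subseteq\omega$ is \emph{negligible for} $\varphi$ if there is no large $\psi\leq\varphi$ all of whose values are subsets of $S$.
\end{definition}

Members of $\I(\A)$ are negligible for $\varphi$. A set negligible for $\varphi$ is negligible for every large $\psi\leq\varphi$.

\begin{lemma}\label{lem:negligible}
If $\varphi$ is large and $E$ is a finite union of sets negligible for $\varphi$, then $\{f\mid\varphi(f)\subseteq E\}$ is bounded. In particular, a set and its complement are never both negligible for $\varphi$.
\end{lemma}

\begin{proof}
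Let $E=E_{1}\cup\dots\cup E_{k}$ with each $E_{j}$ negligible. If the conclusion fails, there is a Miller tree $r_{0}$ such that $\varphi(f)\subseteq E$ for all $f\in[r_{0}]$. Given $r_{j-1}$, the function $f\mapsto\varphi(f)\cap E_{j}$ on $[r_{j-1}]$ is not large. So there are $r_{j}\leq r_{j-1}$ and $D_{j}\in\I(\A)$ such that $\varphi(f)\cap E_{j}\subseteq D_{j}$ on $[r_{j}]$. Then $\varphi(f)\subseteq D_{1}\cup\dots\cup D_{k}$ on $[r_{k}]$, which contradicts the largeness of $\varphi$.
\end{proof}

The following lemma is a relative of the known fact that Miller forcing preserves $\omega$-splitting families. It takes the place of \cite[Proposition 20]{Guzman}.

\begin{lemma}\label{lem:split}
For every large $\varphi$ there is $\alpha<\kappa$ such that neither $S_{\alpha}^{0}$ nor $S_{\alpha}^{1}$ is negligible for $\varphi$.
\end{lemma}

\begin{proof}
Take $r$ from Lemma \ref{lem:forms}. For $s\in Split(r)$ put $X_{s}=\omega\setminus\bigcup F$ in case (a), and $X_{s}=A_{s}$ in case (b). In both cases $\varphi(f)\cap X_{s}$ is infinite whenever $s\subseteq f\in[r]$. Let $Q\subseteq[r]$ be countable and dense. Choose $\alpha$ such that $S_{\alpha}$ splits $\varphi(f)\cap X_{s}$ for all $s\in Split(r)$ and all $f\in Q$ extending $s$. For $i<2$ let
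\[
G_{i}=\{f\in[r]\mid\forall s\in Split(r)\ (s\subseteq f\longrightarrow|\varphi(f)\cap X_{s}\cap S_{\alpha}^{i}|=\omega)\}.
\]
This set contains $Q$, and it is $G_{\delta}$ because $\varphi$ is continuous. By Lemma \ref{lem:miller}(2) there is $r_{i}\leq r$ with $[r_{i}]\subseteq G_{i}$. Define $\psi_{i}(f)=\varphi(f)\cap S_{\alpha}^{i}$ for $f\in[r_{i}]$. It suffices to check that $\psi_{i}$ is large.

In case (b), every value of $\psi_{i}$ has infinite intersection with infinitely many members of $\A$, so it is positive. In case (a), let $D\subseteq^{\ast}\bigcup F'$ with $F'\subseteq\A$ finite. If $\psi_{i}(f)\subseteq D$, then the infinite set $\psi_{i}(f)\setminus\bigcup F$ has infinite intersection with some $A\in F'\setminus F$. Hence $f$ belongs to the bounded set $\bigcup_{A\in F'\setminus F}(H_{A}\cap[r])$.
\end{proof}

Given a large $\varphi$, let $\alpha$ be the least ordinal as in Lemma \ref{lem:split}. By Lemma \ref{lem:negligible}, for each $\xi<\alpha$ exactly one of $S_{\xi}^{0}$ and $S_{\xi}^{1}$ is negligible. We define $\tau_{\varphi}\in2^{\alpha}$ by requiring that
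\[
S_{\xi}^{1-\tau_{\varphi}(\xi)}\text{ is negligible for }\varphi\text{, for every }\xi<\alpha.
\]

\begin{lemma}\label{lem:separate}
Let $\varphi$ and $\varphi_{m}$, for $m\in\omega$, be large functions.
\begin{enumerate}
\item If $\psi\leq\varphi$ is large, then $\tau_{\varphi}\subseteq\tau_{\psi}$.

\item For each $i<2$ there is a large $\psi\leq\varphi$ with $\tau_{\varphi}{}^{\frown}i\subseteq\tau_{\psi}$.

\item There are $m_{0}<m_{1}<\cdots$ and large $\psi_{n}\leq\varphi_{m_{n}}$ such that the nodes $\tau_{\psi_{n}}$ are pairwise incomparable.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 holds because negligible sets stay negligible. For item 2, let $\alpha=\dom(\tau_{\varphi})$ and take a large $\psi\leq\varphi$ whose values are subsets of $S_{\alpha}^{i}$. Then $S_{\alpha}^{1-i}$ is negligible for $\psi$.

For item 3, use item 2 to find large $\chi_{0},\chi_{1}\leq\varphi_{0}$ with incomparable nodes. No $\tau_{\varphi_{m}}$ extends both of these nodes. So there are $i<2$ and an infinite $M\subseteq\omega\setminus\{0\}$ such that $\tau_{\chi_{i}}\nsubseteq\tau_{\varphi_{m}}$ for all $m\in M$. Put $m_{0}=0$ and $\psi_{0}=\chi_{i}$. For $m\in M$, the node $\tau_{\varphi_{m}}$ is either incomparable with $\tau_{\psi_{0}}$ or a proper initial segment of it. In the second case, use item 2 to replace $\varphi_{m}$ by a large function below it whose node is incomparable with $\tau_{\psi_{0}}$. Now repeat the procedure with the functions indexed by $M$, and continue in this way. By item 1, later steps preserve the incomparabilities already obtained.
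\end{proof}

For the rest of this section, fix an \AD{} family $\B$ with $|\B|<\mathfrak{d}$. It may be empty.

\begin{definition}
A \emph{placed family} is an \AD{} family $\A=\B\cup\{A_{\sigma}\mid\sigma\in\Sigma\}$, where $\Sigma$ is a set of fewer than $\cont$ nodes and each $A_{\sigma}$ follows $\sigma$.
\end{definition}

The next proposition is the main step of the construction. It makes no assumption about $\A^{\perp}$, and this is why we never have to compare $\mathfrak{s}$ with $\mathfrak{a}$.

\begin{proposition}\label{prop:key}
Let $\A$ be a placed family and let $\varphi$ be an $\A$-large Miller function on $[p]$. There are $r\leq p$, a countable set $N$ of nodes and ultrafilters $\U_{f}$, for $f\in[r]$, such that:
\begin{enumerate}
\item $\varphi(f)\in\U_{f}$ and $\U_{f}\cap\I(\A)=\emptyset$ for every $f\in[r]$.

\item If $\sigma$ is fresh for $N$, then $\U_{f}$ follows $\sigma$ for at most one $f\in[r]$.
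\end{enumerate}
\end{proposition}

\begin{proof}
We build a Miller scheme $\langle q_{u}\rangle$ and large functions $\varphi_{u}$ on $[q_{u}]$ with the following properties, where $\tau_{u}$ stands for $\tau_{\varphi_{u}}$:
\begin{enumerate}
\item[(i)] $\varphi_{\emptyset}=\varphi$ and $\varphi_{u^{\frown}n}\leq\varphi_{u}$.

\item[(ii)] For each $u$, the nodes $\tau_{u^{\frown}n}$, for $n\in\omega$, are pairwise incomparable.
\end{enumerate}
Given $\varphi_{u}$, restrict it to the branches through each immediate successor of $\stem(q_{u})$, and apply Lemma \ref{lem:separate}(3) to these restrictions. This produces the functions $\varphi_{u^{\frown}n}$.

Let $r_{0}$ be the fusion and let $N=\{\tau_{u}\mid u\in\omega^{<\omega}\}$. For $f=f_{z}\in[r_{0}]$ put $\tau^{f}=\bigcup_{n}\tau_{z\res n}$. This is a node, by Lemma \ref{lem:separate}(1) and $\cf(\kappa)>\omega$. If $f\neq g$, then by (ii) the nodes $\tau^{f}$ and $\tau^{g}$ extend two incomparable members of $N$, and any node comparable with both $\tau^{f}$ and $\tau^{g}$ lies below those members. Therefore:
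\begin{equation}
\text{a node fresh for }N\text{ is comparable with }\tau^{f}\text{ for at most one }f\in[r_{0}].\tag{$\ast$}
\end{equation}

We first deal with the members of $\A$ to which $(\ast)$ does not apply. Let
\[
\A_{0}=\B\cup\{A_{\sigma}\mid\sigma\in\Sigma\text{ is not fresh for }N\}.
\]
The lengths of the members of $N$ are bounded below $\kappa$, so these members have fewer than $\kappa$ initial segments altogether. Hence $|\A_{0}|<\mathfrak{d}$. Let $\mathcal{D}_{u}$ be the family of finite unions of singletons, members of $\A_{0}$, and sets $S_{\xi}^{1-\tau_{u}(\xi)}$ with $\xi\in\dom(\tau_{u})$. By Lemma \ref{lem:negligible}, all the sets
\[
\{f\in[q_{u}]\mid\varphi_{u}(f)\subseteq D\},\qquad u\in\omega^{<\omega},\ D\in\mathcal{D}_{u},
\]
are bounded. There are fewer than $\mathfrak{d}$ of them, so Lemma \ref{lem:miller}(3) gives $r_{1}\leq r_{0}$ such that $[r_{1}]$ misses them all.

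Let $f=f_{z}\in[r_{1}]$. The union $\mathcal{D}^{f}=\bigcup_{n}\mathcal{D}_{z\res n}$ is increasing, so $\mathcal{D}^{f}$ is closed under finite unions. No member of $\mathcal{D}^{f}$ contains $\varphi(f)$, because $f\in[q_{z\res n}]$ and $\varphi_{z\res n}(f)\subseteq\varphi(f)$ for all $n$. Hence there is an ultrafilter $\U_{f}$ that contains $\varphi(f)$ and is disjoint from $\mathcal{D}^{f}$. It is nonprincipal, it follows $\tau^{f}$, and it contains no member of $\A_{0}$. Every node followed by $\U_{f}$ is comparable with $\tau^{f}$, so $(\ast)$ gives item 2 on $[r_{1}]$.

Finally, let $A_{\sigma}\in\A\setminus\A_{0}$. An ultrafilter containing $A_{\sigma}$ follows the fresh node $\sigma$, so $A_{\sigma}\in\U_{f}$ for at most one $f\in[r_{1}]$. Thus $\U_{f}$ meets $\A$ for at most $|\Sigma|<\cont$ branches $f$. By Lemma \ref{lem:miller}(4) there is $r\leq r_{1}$ having none of these branches. For $f\in[r]$ the ultrafilter $\U_{f}$ is disjoint from $\A$, and therefore from $\I(\A)$.
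\end{proof}

We now describe the stages of the recursion. Fix a tall ideal $\J$. A set of ultrafilters is a \emph{batch for} $N$ if no node fresh for $N$ is followed by two of them. A singleton is always a batch, and a batch for $N$ is a batch for every larger set of nodes.

\begin{definition}
An \emph{approximation} is a triple $(\A,N,\Omega)$ such that:
\begin{enumerate}
\item $\A=\B\cup\{A_{\sigma}\mid\sigma\in\Sigma\}$ is a placed family and every $A_{\sigma}$ is in $\J$.

\item $N$ is a set of fewer than $\cont$ nodes and $\Sigma\subseteq N$.

\item $\Omega$ is a collection of fewer than $\cont$ batches for $N$.

\item Every ultrafilter in $\bigcup\Omega$ is disjoint from $\I(\A)$.
\end{enumerate}
The ultrafilters in $\bigcup\Omega$ are called \emph{protected}.
\end{definition}

There may be $\cont$ protected ultrafilters, but they never obstruct maximality.

\begin{lemma}\label{lem:add}
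Let $(\A,N,\Omega)$ be an approximation and let $Y\in\A^{\perp}$. There are a node $\sigma$ fresh for $N$ and an infinite $Z\subseteq Y$ such that $Z\in\J$, $Z$ follows $\sigma$, and $Z$ belongs to no protected ultrafilter.
\end{lemma}

\begin{proof}
Take $\sigma_{z}$ and $Y_{z}$ from Lemma \ref{lem:nodes}. Each member of $N$ extends at most one $\sigma_{z}$, so some $\sigma=\sigma_{z}$ is fresh for $N$. An ultrafilter containing $Y_{z}$ follows $\sigma$, so each batch has at most one such member. Thus fewer than $\cont$ protected ultrafilters contain $Y_{z}$. Take $\cont$ pairwise almost disjoint infinite subsets of $Y_{z}$. An ultrafilter contains at most one of them, so one of them is in no protected ultrafilter. Let $Z\in\J$ be an infinite subset of it.
\end{proof}

In this situation, \emph{adding $Z$ at $\sigma$} means setting $A_{\sigma}=Z$ and putting $\sigma$ into $\Sigma$ and $N$. The result is again an approximation. We are ready for the main theorem.

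\begin{theorem}\label{thm:main}
Let $\J$ be a tall ideal and let $\B$ be an \AD{} family, possibly empty, with $|\B|<\mathfrak{d}$ and $\B^{\perp}\neq\emptyset$. There is a superperfectly $+$-Ramsey \MAD{} family $\A$ of size $\cont$ such that $\B\subseteq\A$ and $\A\setminus\B\subseteq\J$. Moreover, there are $2^{\cont}$ such families whose ideals are pairwise non-isomorphic.
\end{theorem}

\begin{proof}
List the infinite subsets of $\omega$ as $\langle X_{\delta}\mid\delta<\cont\rangle$ and the Miller functions as $\langle\varphi_{\delta}\mid\delta<\cont\rangle$. Apply Lemma \ref{lem:nodes} to a member of $\B^{\perp}$, obtaining nodes $\sigma_{z}$, sets $Y_{z}\in\B^{\perp}$ and a countable set $N_{0}$. For each $h:\cont\longrightarrow2$ we build an increasing sequence of approximations of length $\cont$. It starts with $(\B,N_{0},\emptyset)$, and we take unions at limit stages. All choices are made according to a fixed well-ordering, independent of $h$.

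Sets will be added only at fresh nodes. Each such node is fresh for $N_{0}$, so each added set is almost disjoint from all but at most one $Y_{z}$. Consequently, as long as fewer than $\cont$ sets have been added, some $Y_{z}$ is almost disjoint from the whole family.

Stage $\delta$ has three steps. In each of them $(\A,N,\Omega)$ denotes the current approximation.

\begin{enumerate}
\item If $X_{\delta}$ has a subset $Y\in\A^{\perp}$, apply Lemma \ref{lem:add} to $Y$ and add the resulting $Z$ at $\sigma$.

\item Choose $Y\in\A^{\perp}$, which exists by the previous paragraph, and apply Lemma \ref{lem:add} to obtain $Z_{\delta}$ and $\sigma$. If $h(\delta)=0$, add $Z_{\delta}$ at $\sigma$. If $h(\delta)=1$, choose an ultrafilter $\U$ containing $Z_{\delta}$ and put $\{\U\}$ into $\Omega$. Note that $\U\cap\I(\A)=\emptyset$, because $Z_{\delta}\in\A^{\perp}$.

\item If $\varphi_{\delta}$ is $\A$-large, apply Proposition \ref{prop:key} to it. Enlarge $N$ by the resulting countable set of nodes, and put the batch $\{\U_{f}\mid f\in[r]\}$ into $\Omega$.
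\end{enumerate}

Each step yields an approximation. A stage contributes countably many nodes and at most two batches. So at stage $\delta$ both $N$ and $\Omega$ have size at most $|\delta|+\omega$, and the unions at limit stages below $\cont$ are approximations too.

Let $\A^{h}$ be the union of all the families constructed. It is maximal by step 1, and so it has size $\cont$ by the observation about the sets $Y_{z}$. Every ultrafilter protected at some stage is disjoint from $\I(\A^{h})$.

Let $\varphi$ be an $\A^{h}$-large Miller function, say $\varphi=\varphi_{\delta}$. It is large for every subfamily of $\A^{h}$, so step 3 was carried out at stage $\delta$. For each branch $f$ of the tree $r$ chosen there, $\varphi(f)$ belongs to the protected ultrafilter $\U_{f}$, and hence $\varphi(f)\in\I(\A^{h})^{+}$. This shows that $\A^{h}$ is superperfectly $+$-Ramsey.

Finally, suppose $h$ and $h'$ first differ at $\delta$. The two constructions produce the same $Z_{\delta}$, and this set belongs to exactly one of $\I(\A^{h})$ and $\I(\A^{h'})$. We thus have $2^{\cont}$ different ideals. Since $\omega$ has only $\cont$ permutations, they fall into $2^{\cont}$ isomorphism classes.
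\end{proof}

\section*{More constructions}

We first draw some consequences from the freedom in choosing $\J$. A \MAD{} family $\A$ is \emph{weakly tight} if, whenever $X_{n}\in\I(\A)^{+}$ for all $n\in\omega$, some member of $\I(\A)$ has infinite intersection with infinitely many $X_{n}$. The second item below strengthens \cite[Corollary 27]{Guzman} and removes its hypothesis $\mathfrak{s}\leq\mathfrak{a}$. It shows in particular that superperfectly $+$-Ramsey families need not be Miller-indestructible.

\begin{corollary}
\mbox{}
\begin{enumerate}
\item Every \MAD{} family is refined by a superperfectly $+$-Ramsey \MAD{} family.

\item There is a superperfectly $+$-Ramsey \MAD{} family that is contained in an $F_{\sigma}$ ideal, is not weakly tight, and loses its maximality in every extension with a new real.
\end{enumerate}
\end{corollary}

\begin{proof}
Given a \MAD{} family $\mathcal{M}$, apply Theorem \ref{thm:main} with $\J=\I(\mathcal{M})$ and $\B=\emptyset$. Replace each $A\in\A$ by the finitely many infinite sets of the form $A\cap M$ with $M\in\mathcal{M}$. This does not change $\I(\A)$, and item 1 follows.

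For item 2, let $\J_{0}$ be the $F_{\sigma}$ ideal of all $D$ with $\sum_{n\in D}\frac{1}{n+1}<\infty$. Partition $\omega$ into sets $X_{n}\notin\J_{0}$, for $n\in\omega$, and let $\J_{1}$ consist of the sets that have infinite intersection with only finitely many $X_{n}$. Identify $\omega$ with $2^{<\omega}$ and let $\J_{2}$ be generated by the branches and the antichains. These three ideals are tall, the last one by Ramsey's theorem, so their intersection is tall. Take $\A$ inside it. The sets $X_{n}$ show that $\A$ is not weakly tight, and the branch given by a new real is almost disjoint from every member of $\A$.
\end{proof}

The ideals we have constructed are also Marczewski measurable, in a strong form.

\begin{corollary}
If $\A$ is superperfectly $+$-Ramsey, then every perfect set $P\subseteq\wp(\omega)$ has a perfect subset $Q$ such that either $\bigcup Q\in\I(\A)$ or $Q\subseteq\I(\A)^{+}$.
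\end{corollary}

\begin{proof}
Apply Definition \ref{def:main} to a continuous injection of $\omega^{\omega}$ into $P$, and let $Q$ be the image of a Cantor set contained in $[q]$.
\end{proof}

Next we show in \ZFC{} that our property is strictly stronger than being $+$-Ramsey. The conclusion of Proposition \ref{prop:ramsey} can fail for a $+$-Ramsey family even if we ask only for a perfect set of branches.

\begin{proposition}\label{prop:strict}
There are a $+$-Ramsey \MAD{} family $\A$ and an $\I(\A)^{+}$-branching tree $T$ such that every perfect subset of $[T]$ contains a branch whose image is in $\I(\A)$.
\end{proposition}

\begin{proof}
Fix a bijection $c:\omega^{<\omega}\longrightarrow\omega$ and let
\[
T=\{\langle c(t\res1),\dots,c(t\res|t|)\rangle\mid t\in\omega^{<\omega}\}.
\]
The successor sets of $T$ are the sets $C_{t}=\{c(t^{\frown}m)\mid m\in\omega\}$. Its branches correspond homeomorphically to the points $x\in\omega^{\omega}$, and the branch corresponding to $x$ has image $\widehat{x}=\{c(x\res n)\mid n\geq1\}$. The sets $\widehat{x}$ are pairwise almost disjoint. We may assume that the first $\omega$ terms of our $\omega$-splitting sequence list the sets $\{c(t)\mid s\subseteq t\}$, for $s\in\omega^{<\omega}$. Then each $\widehat{x}$ follows a node $\rho_{x}$ of length $\omega$, and $x\mapsto\rho_{x}$ is injective.

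We run the recursion of Theorem \ref{thm:main} with $\B=\emptyset$ and with no requirement involving $\J$. Start with $N=2^{<\omega}$ and, for each $t$, a singleton batch whose ultrafilter contains $C_{t}$. Keep step 1. In step 3, protect only one of the ultrafilters $\U_{f}$. All batches are now singletons, so fewer than $\cont$ ultrafilters are protected at any stage.

List the perfect subsets of $\omega^{\omega}$ as $\langle P_{\delta}\mid\delta<\cont\rangle$ and replace step 2 by the following. A member of $N$ extends at most one $\rho_{x}$, and an ultrafilter contains at most one $\widehat{x}$. So there is $x\in P_{\delta}$ such that $\rho_{x}$ is fresh for $N$ and $\widehat{x}$ is in no protected ultrafilter. Every $\sigma\in\Sigma$ has infinite length and does not extend $\rho_{x}$, so it is incomparable with $\rho_{x}$. Hence $\widehat{x}$ is almost disjoint from the current family, and we add it at $\rho_{x}$.

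The resulting family $\A$ is \MAD. All the sets $C_{t}$ are positive, so $T$ is as required. Given any $\I(\A)^{+}$-branching tree, the function provided by Lemma \ref{lem:tree} is some $\varphi_{\delta}$. Step 3 of stage $\delta$ protects one of its values, so the tree has a branch with positive image.
\end{proof}

A \MAD{} family $\A$ is \emph{completely separable} if each set in $\I(\A)^{+}$ contains a member of $\A$. The family built in \cite{Guzman} under $\mathfrak{s}\leq\mathfrak{a}$ has this property. We finish by showing that ours has it too, and that it can also be arranged whenever $\mathfrak{s}<\aleph_{\omega}$. The argument adapts those of Shelah in \cite{Shelah}.

\begin{proposition}
Assume that $\mathfrak{s}\leq\mathfrak{a}$, or that $\cf([\lambda]^{\omega},\subseteq)<\mathfrak{s}$ for every infinite $\lambda<\mathfrak{s}$ (as happens when $\mathfrak{s}<\aleph_{\omega}$). Then every tall ideal contains a completely separable, superperfectly $+$-Ramsey \MAD{} family.
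\end{proposition}

\begin{proof}
Take $\B=\emptyset$. If $\mathfrak{s}\leq\mathfrak{a}$, put $\theta=\kappa$ and run the recursion of Theorem \ref{thm:main} unchanged. Otherwise $\mathfrak{b}\leq\mathfrak{a}<\mathfrak{s}=\kappa$; we put $\theta=\omega_{1}$ and impose the additional requirement described below. In both cases $\theta\leq\mathfrak{a}$ and $\cf(\theta)>\omega$.

In the second case, fix an unbounded $\leq^{\ast}$-increasing sequence $\langle g_{\beta}\mid\beta<\mathfrak{b}\rangle$ of increasing functions. It remains unbounded when restricted to any infinite subset of $\omega$. For each infinite $\eta<\kappa$ fix a cofinal $\mathcal{P}_{\eta}\subseteq[\eta]^{\omega}$ of least size, and enumerate each $u\in\mathcal{P}_{\eta}$ as $\{u(n)\mid n\in\omega\}$. For $\rho\in2^{\eta}$, $\xi<\eta$, $u\in\mathcal{P}_{\eta}$ and $\beta<\mathfrak{b}$ define
\[
D_{\xi}^{\rho}=S_{\xi}^{1-\rho(\xi)}\cup A_{\rho\res\xi},\qquad
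E(\rho,u,\beta)=\bigcup_{n\in\omega}\Big(\big(D_{u(n)}^{\rho}\setminus\bigcup_{k<n}D_{u(k)}^{\rho}\big)\cap g_{\beta}(n)\Big),
\]
where $A_{\rho\res\xi}=\emptyset$ if $\rho\res\xi\notin\Sigma$. For a given node $\sigma$, there are fewer than $\mathfrak{s}$ sets $E(\rho,u,\beta)$ with $\rho\subseteq\sigma$. Before adding a set at $\sigma$, we shrink it so that none of them splits it. These sets do not change afterwards, since no initial segment of $\sigma$ is ever fresh again.

By step 1, it is enough to show that if $\A$ is the family present at some stage, then every $X\in\I(\A)^{+}$ has a subset in $\A^{\perp}$. Suppose $X$ is a counterexample. Then every positive subset of $X$ has infinite intersection with infinitely many members of $\A$.

\begin{claim}
Every positive $Y\subseteq X$ can be divided into two positive sets so that fewer than $\theta$ members of $\A$ have infinite intersection with both.
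\end{claim}

Since our sequence is $\omega$-splitting, there is a least $\alpha$ such that $Y\cap S_{\alpha}^{0}$ and $Y\cap S_{\alpha}^{1}$ are positive. Let $\tau\in2^{\alpha}$ satisfy $Y\cap S_{\xi}^{1-\tau(\xi)}\in\I(\A)$ for all $\xi<\alpha$. For $\xi<\alpha$ put $D_{\xi}=S_{\xi}^{1-\tau(\xi)}\cup A_{\tau\res\xi}$, with the same convention as above, and
\[
F_{\xi}=\{A_{\sigma}\mid\sigma\in\Sigma,\ |A_{\sigma}\cap Y|=\omega,\ \tau\res\xi\subseteq\sigma,\ \tau\res(\xi+1)\nsubseteq\sigma\}.
\]
The members of $F_{\xi}$ are almost contained in $D_{\xi}$, and $Y\cap D_{\xi}\in\I(\A)$. Hence $F_{\xi}$ is finite. If $\sigma$ properly extends $\tau$, then $S_{\alpha}$ does not split $A_{\sigma}$. So, apart from $A_{\tau}$, only members of $\bigcup_{\xi<\alpha}F_{\xi}$ can have infinite intersection with both $Y\cap S_{\alpha}^{0}$ and $Y\cap S_{\alpha}^{1}$. This proves the claim unless we are in the second case and uncountably many $F_{\xi}$ are nonempty.

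In that situation, let $\xi_{0}<\xi_{1}<\cdots$ be the first $\omega$ ordinals $\xi$ with $F_{\xi}\neq\emptyset$. Let $\eta$ be their supremum and choose $u\in\mathcal{P}_{\eta}$ containing all of them. Write $R_{n}=D_{u(n)}\setminus\bigcup_{k<n}D_{u(k)}$ and $E_{\beta}=E(\tau\res\eta,u,\beta)=\bigcup_{n}(R_{n}\cap g_{\beta}(n))$. The set $E_{\beta}$ has finite intersection with $D_{\xi}$ for every $\xi\in u$. Hence $Y\setminus E_{\beta}$ has infinite intersection with every member of the infinite family $\bigcup_{n}F_{\xi_{n}}$, and so it is positive.

We next find $\beta$ such that $Y\cap E_{\beta}$ is positive. The set $Y\cap\bigcup_{n}R_{n}$ is positive, while each $Y\cap R_{n}$ is in $\I(\A)$. Thus for every $C\in\I(\A)$, the set $Y\setminus C$ meets infinitely many $R_{n}$. By unboundedness, $(Y\setminus C)\cap E_{\beta}$ is infinite for some $\beta$. Being a subset of $X$, it then has infinite intersection with a member of $\A$. Repeating this, we obtain distinct $A^{k}\in\A$ and ordinals $\beta_{k}$, for $k\in\omega$, such that $Y\cap E_{\beta_{k}}\cap A^{k}$ is infinite. Take $\beta<\mathfrak{b}$ above all $\beta_{k}$. Then $E_{\beta_{k}}\subseteq^{\ast}E_{\beta}$ for all $k$, so $Y\cap E_{\beta}$ is positive.

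By the additional requirement, $E_{\beta}$ splits no $A_{\sigma}$ with $\tau\res\eta\subseteq\sigma$. Every other member of $\A$ having infinite intersection with $Y$ lies in the countable family $\bigcup_{n}F_{\xi_{n}}$. So $Y\cap E_{\beta}$ and $Y\setminus E_{\beta}$ are as required, and the claim is proved.

\medskip

Put $X_{\emptyset}=X$ and use the claim to divide each $X_{s}$, for $s\in2^{<\omega}$, into positive sets $X_{s^{\frown}0}$ and $X_{s^{\frown}1}$. Let $\mathcal{C}$ consist of the members of $\A$ that have infinite intersection with both halves of some $X_{s}$. Then $|\mathcal{C}|<\theta\leq\mathfrak{a}$. By a theorem of Mathias \cite{Mathias}, every decreasing sequence in $\I(\A)^{+}$ has a pseudointersection in $\I(\A)^{+}$. For $z\in2^{\omega}$ let $W_{z}\subseteq X$ be a positive pseudointersection of the sets $X_{z\res n}$. Since $|\mathcal{C}|<\mathfrak{a}$, the set $W_{z}$ has a subset in $\mathcal{C}^{\perp}$. By the choice of $X$, that subset has infinite intersection with some $A^{z}\in\A\setminus\mathcal{C}$. Now $A^{z}\cap X_{z\res n}$ is infinite for all $n$ and $A^{z}\notin\mathcal{C}$, so $z\mapsto A^{z}$ is injective. This contradicts $|\A|<\cont$.
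\end{proof}

\begin{thebibliography}{99}

\bibitem{Blass} A. Blass, Combinatorial cardinal characteristics of the continuum, in \emph{Handbook of Set Theory}, Springer, 2010, 395--489.

\bibitem{BGHR} J. Brendle, O. Guzm\'{a}n, M. Hru\v{s}\'{a}k and D. Raghavan, Combinatorial properties of MAD families, arXiv:2206.14936.

\bibitem{Guzman} O. Guzm\'{a}n, There is a $+$-Ramsey MAD family, arXiv:1810.08763.

\bibitem{HS} H. Horowitz and S. Shelah, Madness and regularity properties, arXiv:1704.08327.

\bibitem{Hrusak} M. Hru\v{s}\'{a}k, Selectivity of almost disjoint families, \emph{Acta Univ. Carolin. Math. Phys.} 41 (2000), no. 2, 13--21.

\bibitem{KW} A. Kamburelis and B. W\c{e}glorz, Splittings, \emph{Arch. Math. Logic} 35 (1996), 263--277.

\bibitem{Kechris} A. S. Kechris, On a notion of smallness for subsets of the Baire space, \emph{Trans. Amer. Math. Soc.} 229 (1977), 191--207.

\bibitem{Mathias} A. R. D. Mathias, Happy families, \emph{Ann. Math. Logic} 12 (1977), 59--111.

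\bibitem{MRS} H. Mildenberger, D. Raghavan and J. Stepr\={a}ns, Splitting families and complete separability, \emph{Canad. Math. Bull.} 57 (2014), 119--124.

\bibitem{Miller} A. W. Miller, Special subsets of the real line, in \emph{Handbook of Set-Theoretic Topology}, North-Holland, 1984, 201--233.

\bibitem{Pelayo} J. de J. Pelayo-G\'{o}mez, $\mathfrak{d}=\omega_{1}$ implies $\mathfrak{a}=\omega_{1}$, arXiv:2610.00639.

\bibitem{RS} D. Raghavan and J. Stepr\={a}ns, On weakly tight families, \emph{Canad. J. Math.} 64 (2012), 1378--1394.

\bibitem{ST1} D. Schrittesser and A. T\"{o}rnquist, The Ramsey property implies no mad families, arXiv:1904.05824.

\bibitem{ST2} D. Schrittesser and A. T\"{o}rnquist, The happy coexistence of mad families and Laver measurability, arXiv:2510.21374.

\bibitem{Shelah} S. Shelah, MAD saturated families and SANE player, \emph{Canad. J. Math.} 63 (2011), 1416--1435.

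\end{thebibliography}

\end{document}
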